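\documentclass[12pt]{amsproc}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\KK{\mathbb{K}}
\def\Ga{\mathbb{G}_{\mathrm a}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Dilworth truncations of algebraic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the class of algebraic matroids is not closed under Dilworth truncation. For every prime $p$ we give an explicit matroid of rank $4$ that is algebraic in characteristic $p$, and whose Dilworth truncation is algebraic over no field. No smaller rank is possible. We also determine the largest class of algebraic matroids of characteristic $p$ that is closed under Dilworth truncation and the addition of coloops: it consists of the matroids that are linear over the endomorphism ring of a one-dimensional algebraic group. Both results come from showing that an algebraic representation of the truncation produces a one-dimensional group of symmetries.
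\end{abstract}

\maketitle

%%%%%%
\section{Introduction} \label{section:Introduction}

\subsection{Algebraic matroids}
A matroid $M$ on a finite set $E$ is algebraic over a field $K$ if there are elements $\xi_e$, $e \in E$, of an extension of $K$, whose algebraically independent subfamilies are the independent sets of $M$. Every matroid that is linear over $K$ is algebraic over $K$. In characteristic zero, Ingleton \cite{Ing71} showed conversely that an algebraic matroid is linear over some extension field. In positive characteristic the class is larger and much less understood. It does not contain all matroids \cite{IM75}, it shares some combinatorial properties with the linear matroids \cite{DL87}, and Boege \& Yashfe \cite{BY26} have shown that membership in it is undecidable. A basic question is which of the constructions that preserve linear representability also preserve algebraic representability. In this paper we answer it for the Dilworth truncation.

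\begin{notation}
We call a matroid algebraic in characteristic $p$ if it is algebraic over some field of characteristic $p$. By \cite{Lin89} this is the same as being algebraic over $\mathbb{F}_p$. We write $U_{n,n}$ for the matroid consisting of $n$ coloops.
\end{notation}

\subsection{The Dilworth truncation}
Let $k \ge 1$. The $k$th Dilworth truncation $D_k(M)$ is the matroid whose elements are the flats of $M$ of rank $k+1$, a set $\mathcal{F}$ of such flats being independent when
\begin{align}
\rank_M \Big(\bigcup_{L \in \mathcal{G}} L\Big) \ge \#\mathcal{G} + k \qquad \text{for every } \emptyset \neq \mathcal{G} \subseteq \mathcal{F}; \label{eq:Dilworth}
\end{align}
see \cite{Dil44,Bry86}. We call $D(M)=D_1(M)$ the Dilworth truncation of $M$. Its elements are the lines of $M$, and we write $ef$ for the line spanned by two independent elements $e,f$. For instance, $D(U_{n,n})$ is the cycle matroid $M(K_n)$ of the complete graph.

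If $M$ is a configuration of points in a projective space, $D(M)$ is the configuration that a generic hyperplane cuts on the lines of $M$. This is why the construction appears in plane rigidity \cite{LY82} and in the study of Hadamard products of linear spaces \cite{ADT25}; see also \cite{BF24}.

\subsection{Known facts} \label{subsection:known-facts}
The description by a generic hyperplane is due to Lov\'asz \cite{Lov77} and Mason \cite{Mas77}. It shows that $D(M)$ is linear whenever $M$ is. With Ingleton's theorem, it follows that the algebraic matroids of characteristic zero are closed under Dilworth truncation.

The matroids algebraic in characteristic $p$ are closed under minors, direct sums and ordinary truncation \cite[Section 11.3]{Wel76}, and under matroid intersection \cite[Theorem 5.11]{GHM25}. On the other hand, Larson \& Le \cite{LL26} recently found an algebraic matroid whose dual is not algebraic, and Grund \cite{Gru26} gave such matroids in every positive characteristic. For the Dilworth truncation we know of no earlier answer in any positive characteristic.

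An important source of non-linear algebraic matroids is the following. Let $G$ be a connected one-dimensional algebraic group over an algebraically closed field $K$. Its endomorphism ring has a division ring of fractions $Q(G)$, and a matroid that is linear over $Q(G)$ is algebraic over $K$. This was used by Ingleton \cite{Ing71} for the multiplicative group and by Lindstr\"om \cite{Lin88} for the additive group. The general theory is due to Evans \& Hrushovski \cite{EH91} and to Bollen, Cartwright \& Draisma \cite{BCD22}.

\begin{definition}
A matroid is group-linear in characteristic $p$ if it is linear over $Q(G)$, for some connected one-dimensional algebraic group $G$ over an algebraically closed field of characteristic $p$.
\end{definition}

Not every algebraic matroid is group-linear. Ingleton's example is the direct sum of the Fano and non-Fano matroids, whose summands are represented in characteristic $2$ by different groups.

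\subsection{Results of this paper}
Our first result answers the question in the negative.

\begin{theorem} \label{thm:main}
For every prime $p$ there is a matroid $M_p$ of rank $4$ on $4p+21$ elements that is algebraic in characteristic $p$, and such that $D(M_p)$ is not algebraic over any field.
\end{theorem}

The matroid $M_2$ is written out in Example \ref{ex:two}. The rank in Theorem \ref{thm:main} is optimal, and the higher truncations behave in the same way:

\begin{proposition} \label{prp:higher}
Let $k \ge 1$ and let $p$ be a prime. The least rank of a matroid $M$ that is algebraic in characteristic $p$, and for which $D_k(M)$ is not algebraic over any field, is $k+3$.
\end{proposition}

It is then natural to ask which algebraic matroids do survive repeated truncation. The theorem of Lov\'asz and Mason extends to the division rings $Q(G)$, which need not be commutative and may have a finite center:

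\begin{proposition} \label{prp:division}
Let $Q$ be a division ring with a non-trivial absolute value. If $M$ is linear over $Q$, then so is $D(M)$.
\end{proposition}

Each truncation lowers the rank by one, and all matroids of rank at most $2$ are linear. To iterate without losing rank we add coloops, and set
$$\Delta(M) = D(M \oplus U_{3,3}).$$
Our second result says that only the group-linear matroids survive.

\begin{theorem} \label{thm:characterization}
Let $p$ be a prime and $M$ a matroid of rank $r$. The following are equivalent:
\begin{enumerate}
\item[i)] $M$ is group-linear in characteristic $p$;
\item[ii)] $\Delta^j(M)$ is algebraic in characteristic $p$ for every $j \ge 0$;
\item[iii)] $\Delta^{r+1}(M)$ is algebraic in characteristic $p$.
\end{enumerate}
Consequently, the group-linear matroids form the largest class of matroids algebraic in characteristic $p$ that is closed under Dilworth truncation and the addition of coloops.
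\end{theorem}

Theorem \ref{thm:characterization} describes the class of \cite{EH91,BCD22} without reference to groups. It is similar in spirit to the characterization of linearity over division rings by iterated tensor products in \cite{BGI25}.

As in other work on algebraic matroids \cite{EH91,BCD22,BY26}, our main tool is the group configuration theorem. The new step is Lemma \ref{lem:potential}. Under a mild hypothesis on $N$, it turns an algebraic representation of $D(N \oplus U_{1,1})$ into a representation of $N$ by a subvariety of $H^E$ that is invariant under diagonal translation, for a one-dimensional group $H$. This symmetry plays the role of the generic hyperplane. For Theorem \ref{thm:main} we construct an $N$ that has no such symmetry. For Theorem \ref{thm:characterization} we show that the symmetries accumulate under iteration, until the variety is a coset of a subgroup.

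\subsection{Organization}
Section \ref{section:Groups} recalls what we need about one-dimensional groups. Section \ref{subsection:basic-facts} contains six lemmas. The four results above are proved in sections \ref{subsection:proof-main}--\ref{subsection:proof-characterization}, in the order in which they were stated. Section \ref{section:Examples} gives three examples.

%%%%%%
\section{Preliminaries: one-dimensional groups and the group configuration} \label{section:Groups}

\subsection{Conventions}
The ground field $K$ is algebraically closed, which is no loss of generality for algebraic representations. All points have coordinates in an algebraically closed field $\KK$ of infinite transcendence degree over every ground field that occurs. The \emph{locus} of a point is the smallest closed subvariety defined over $K$ that contains it.

\begin{notation}
For points $u,v$ of varieties over $K$, we write $u \sim v$, and call $u,v$ interalgebraic, if $K(u)$ and $K(v)$ have the same algebraic closure. The letters $G,H$ denote connected one-dimensional algebraic groups over $K$, written additively. A point of $G(\KK)$ is generic if it is not in $G(K)$.
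\end{notation}

The matroid of a family $(\xi_e)$ does not change when each $\xi_e$ is replaced by an interalgebraic point. We may therefore represent matroids by points of curves, in particular by tuples in $G(\KK)^E$.

To \emph{enlarge} $K$ means to replace it by an algebraically closed extension that is algebraically independent over $K$ from all points introduced so far. This preserves the transcendence degrees of these points, the relation $\sim$ among them, and, up to base change, their loci.

For a closed subvariety $X$ of a commutative algebraic group over $K$, the stabilizer $\Stab(X)=\{g: \, X+g=X\}$ is a closed subgroup defined over $K$. A homomorphism $\pi$ maps $\Stab(X)$ into the stabilizer of the closure of $\pi(X)$. If $X$ is irreducible and $\dim \Stab(X) \ge \dim X$, then $X$ is a coset of $\Stab(X)$.

\subsection{Endomorphisms} \label{subsection:Endomorphisms}
We follow \cite[Section 2]{BCD22}. The group $G$ is $\Ga$, $\Gm$ or an elliptic curve. The ring $\End(G)$ is a left and right Ore domain, with division ring of fractions $Q=Q(G)$.

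If $G \neq \Ga$, then $Q$ is $\mathbb{Q}$, an imaginary quadratic field, or a definite quaternion algebra over $\mathbb{Q}$, and it does not change when $K$ is extended. If $G=\Ga$, then $Q=K$ in characteristic zero. In characteristic $p$ we have $\End(\Ga)=K[F]$, where $Fc=c^pF$ for $c \in K$. Its division ring $K(F)$ embeds in the skew Laurent series ring $K((F))$, and so carries the $F$-adic valuation. In particular, in characteristic $p$ every $Q(G)$ has a non-trivial absolute value.

We call $G$ and $H$ \emph{isogenous} if some connected one-dimensional subgroup of $G \times H$ projects onto both factors. In characteristic $p$, the group $\Ga$ is the only one killed by $p$. Hence it is not isogenous to any of the others.

A non-zero endomorphism of $G$ is surjective with finite kernel. It thus acts bijectively on $G(\KK)/G(K)$, which becomes a left vector space over $Q$. We write $\equiv$ for equality in this space. For $\varphi \in Q$ and $x \in G(\KK)$, we denote by $\varphi x$ any point in the corresponding class; all such points are interalgebraic.

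By \cite[Theorem 1]{BCD22}, sending a closed connected subgroup of $G^m$ of dimension $d$ to its linear equations is a bijection onto the left $Q$-subspaces of $Q^m$ of dimension $m-d$. Applied to the space of linear relations among $m$ given classes, this reads:

\begin{proposition} \label{prp:linear}
Let $z \in G(\KK)^m$. Then $\trdeg_K K(z)$ is at most the dimension of the $Q$-span of $z_1,\dots,z_m$ in $G(\KK)/G(K)$. Equality holds if and only if the locus of $z$ is a coset of a closed subgroup of $G^m$.
\end{proposition}

A projection of a coset is a coset. So if the locus of $z$ is a coset, algebraic independence and linear independence over $Q$ agree on the coordinates of $z$. In particular, they agree on the $Q$-span of algebraically independent generic points.

\subsection{The group configuration}
We use Hrushovski's theorem only in dimension one; see \cite[Section 2]{EH91}, \cite[Theorem 5.4.5]{Pil96} or \cite[Section 2]{BY26}.

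\begin{proposition} \label{prp:configuration}
Suppose that $\xi_{ij}$, $0 \le i<j \le 3$, represent $M(K_4)$ algebraically over $K$. After enlarging $K$, there are a group $G$ and independent generic points $x_1,x_2,x_3 \in G(\KK)$, such that $\xi_{0i} \sim x_i$ and $\xi_{ij} \sim x_i-x_j$ for all $i,j \ge 1$.
\end{proposition}

By applying an automorphism of $\KK$ that fixes $K(\xi)$, the new ground field can be taken independent from any further given points, as our convention requires.

%%%%%%
\section{Proofs} \label{section:Proofs}

\subsection{Basic facts} \label{subsection:basic-facts}

The first two lemmas are standard companions of the group configuration theorem; see \cite{EH91,Zie06}. We include the short proofs.

\begin{lemma} \label{lem:coset}
Let $x_1,x_2 \in G(\KK)$ be independent generic points. Suppose that $x_1',x_2' \in H(\KK)$ satisfy
$$x_1' \sim x_1, \qquad x_2' \sim x_2, \qquad x_1'-x_2' \sim x_1-x_2.$$
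Then the loci of $(x_1,x_1')$ and $(x_2,x_2')$ are cosets of the same connected one-dimensional subgroup $S \subset G \times H$, and $S$ projects onto both factors. If $H=G$, there is a non-zero $\varphi \in Q(G)$ with $x_1' \equiv \varphi x_1$ and $x_2' \equiv \varphi x_2$.
\end{lemma}
\begin{proof}
Let $U,V,Z$ be the loci of $u=(x_1,x_1')$, $v=(x_2,x_2')$ and $u-v$. These are irreducible curves. Since $(u,v)$ is a generic point of $U \times V$, we have $U-V \subseteq Z$. Hence $U-v_0=Z$ for every $v_0 \in V(K)$, and so $S=\Stab(U)$ contains $V-v_0$. It follows that $U$ is a coset of $S$, and then so is $V$. The projections of $S$ are onto because $x_1$ and $x_1'$ are generic. If $H=G$, then $S$ satisfies an equation $\beta s'=\alpha s$ with non-zero $\alpha,\beta \in \End(G)$, and we take $\varphi=\beta^{-1}\alpha$.
\end{proof}

\begin{lemma} \label{lem:extension}
Suppose that $\xi_{ij}$, $0 \le i<j \le 3$, represent $M(K_4)$, and that $x_1,x_2 \in G(\KK)$ satisfy $x_1 \sim \xi_{01}$, $x_2 \sim \xi_{02}$ and $x_1-x_2 \sim \xi_{12}$. After enlarging $K$, there is $x_3 \in G(\KK)$ with $x_3 \sim \xi_{03}$, $x_3-x_1 \sim \xi_{13}$ and $x_3-x_2 \sim \xi_{23}$.
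\end{lemma}
\begin{proof}
Proposition \ref{prp:configuration} gives a group $H$ and points $x_1',x_2',x_3' \in H(\KK)$. Let $S \subset G \times H$ be as in Lemma \ref{lem:coset}, and choose $x_3$ with $(x_3,x_3') \in S$. For $i=1,2$ the point $(x_3-x_i, \, x_3'-x_i')$ lies on a coset of $S$ defined over $K$. Both projections of $S$ are finite, so $x_3 \sim x_3'$ and $x_3-x_i \sim x_3'-x_i'$.
\end{proof}

We now extract a symmetry from a representation of the truncation.

\begin{lemma} \label{lem:potential}
Let $N$ be a simple matroid of rank $r \ge 3$ on $E$, with two elements $a \neq b$, neither of which lies in a circuit of size $3$. Let $o$ be an additional coloop, and suppose that $(\xi_L)$ represents $D(N \oplus \{o\})$. After enlarging $K$, there are a group $G$ and $x \in G(\KK)^E$ such that
\begin{align}
x_e \sim \xi_{oe} \quad \text{and} \quad x_e-x_f \sim \xi_{ef} \qquad \text{for all distinct } e,f \in E. \label{eq:potential}
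\end{align}
The tuple $x$ represents $N$, and its locus is invariant under the diagonal subgroup of $G^E$.
\end{lemma}
\begin{proof}
If $\{e,f,g\}$ is independent in $N$, then by \eqref{eq:Dilworth} the six lines spanned by $o,e,f,g$ form a copy of $M(K_4)$ in the truncation. This applies to every triple that contains $a$.

Proposition \ref{prp:configuration}, for one triple containing $a$ and $b$, gives $G$ and points $x_a,x_b$ that satisfy \eqref{eq:potential}. For each $e \neq a,b$, Lemma \ref{lem:extension} gives a point $x_e$ with $x_e \sim \xi_{oe}$, $x_e-x_a \sim \xi_{ea}$ and $x_e-x_b \sim \xi_{eb}$. Now let $e,f$ be distinct elements other than $a,b$. Lemma \ref{lem:extension}, applied to $x_a,x_e$ and the triple $\{a,e,f\}$, gives a point $z$ with
$$z \sim \xi_{of} \sim x_f, \qquad z-x_a \sim \xi_{fa} \sim x_f-x_a, \qquad z-x_e \sim \xi_{ef}.$$
Apply Lemma \ref{lem:coset} to the pairs $(x_a,x_f)$ and $(x_a,z)$. From $x_a \equiv \varphi x_a$ we get $\varphi=1$, so $z \equiv x_f$. This proves \eqref{eq:potential}.

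By \eqref{eq:Dilworth}, the lines $oe$ with $e \in I$ are independent if and only if $I$ is independent in $N$. So $x$ represents $N$, and its locus $X$ has dimension $r$. Again by \eqref{eq:Dilworth}, the set of all lines $ef$ with $e,f \in E$ has rank at most $r-1$. Let $\pi: G^E \to G^{E \setminus \{a\}}$ send $(g_e)$ to $(g_e-g_a)$. Then the locus $X'$ of $\pi(x)$ has dimension at most $r-1$. The variety $\pi^{-1}(X') \cong X' \times G$ is irreducible, has dimension at most $r$, and contains $X$. Hence it equals $X$, and $X$ is invariant under the diagonal $\ker \pi$.
\end{proof}

In the rest of this subsection $K$ has characteristic $p>0$.

\begin{lemma} \label{lem:descent}
Let $K' \supseteq K$ be algebraically closed and let $\varphi \in K'(F)$.
\begin{enumerate}
\item[i)] If all Laurent coefficients of $\varphi$ lie in $K$, then $\varphi \in K(F)$.
\item[ii)] If $\varphi$ commutes with two elements of $K(F)$ that do not commute with each other, then $\varphi \in K(F)$.
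\end{enumerate}
\end{lemma}
\begin{proof}
i) The $\beta \in K'[F]$ with $\beta\varphi \in K'[F]$ form a non-zero left ideal. Let $\beta$ be its unique monic element of least degree. The automorphisms of $K'$ over $K$ act on $K'((F))$ and fix $\varphi$. So they fix $\beta$ and $\beta\varphi$, which therefore lie in $K[F]$.

ii) The two elements generate a non-commutative division subring $R \subseteq K(F)$ that commutes with $\varphi$. The $F$-adic valuation is not trivial on $R$, since otherwise taking constant terms would embed $R$ in the field $K$. So $R$ contains an element $\gamma=\sum_{l \ge n} g_lF^l$ with $n>0$ and $g_n \neq 0$. Write $\varphi=\sum_i c_iF^i$, and suppose that $m$ is least with $c_m \notin K$. Comparing the coefficients of $F^{m+n}$ in $\gamma\varphi=\varphi\gamma$ gives
$$g_n\,c_m^{p^n}-g_n^{p^m}\,c_m \in K.$$
Thus $c_m$ is algebraic over $K$, a contradiction. Now i) applies.
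\end{proof}

The last two lemmas compare a symmetry in one group $H$ with additive relations in another group $G$.

\begin{notation} \label{not:shift}
Let $y=(y_l)$ be a finite tuple of generic points of $H$. Let $Y$ be its locus and $W$ the identity component of $\Stab(Y)$. Choose a generic point $w$ of $W$ over $K(y)$, and let $K'$ be the algebraic closure of $K(w)$. Both $y$ and $y+w$ are generic points of $Y$ over $K'$. We may thus fix an automorphism $\sigma$ of $\KK$ over $K'$ with
$$\sigma(y)=y+w.$$
Given $G$, we write $Q \subseteq Q'$ for its division rings over $K$ and $K'$, and $\equiv'$ for equality in $G(\KK)/G(K')$.
\end{notation}

Note that $\sigma$ acts $Q'$-linearly on $G(\KK)/G(K')$. Note also that $K'$ is independent from $y$, so a point algebraic over $K(y)$ has the same locus over $K$ and over $K'$.

\begin{lemma} \label{lem:scalar}
Let $x_1,x_2 \in G(\KK)$ be independent generic points, such that each of $x_1$, $x_2$, $x_1-x_2$ is interalgebraic with a coordinate of $y$. Then there is a non-zero $\varphi \in Q'$ with $\sigma(x_i) \equiv' \varphi x_i$ for $i=1,2$. Moreover, $\varphi \in Q$ in each of the following cases:
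\begin{enumerate}
\item[a)] $G \neq \Ga$;
\item[b)] $x_1 \sim y_l$ and $x_2 \sim y_m$, where $w_l,w_m$ are independent generic points;
\item[c)] there are $\gamma,\delta \in Q$ with $\gamma\delta \neq \delta\gamma$, such that each of $x_1-\gamma x_2$ and $x_1-\delta x_2$ is interalgebraic with a coordinate of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u \sim y_l$, then $\sigma(u) \sim y_l+w_l$. So $u$ and $\sigma(u)$ are interalgebraic over the algebraic closure $K_l$ of $K(w_l)$, and hence over $K'$. Lemma \ref{lem:coset} over $K'$ now gives $\varphi$. In case a) we have $Q'=Q$, so let $G=\Ga$.

In case b), the locus of $(x_1,\sigma(x_1))$ over $K_l$ is a curve. It therefore coincides with the locus over $K'$, which is a coset. By Proposition \ref{prp:linear} over $K_l$, we have $\sigma(x_1) \equiv' \psi x_1$ for some $\psi \in K_l(F)$, and necessarily $\psi=\varphi$. In the same way $\varphi \in K_m(F)$. Since $K_l \cap K_m=K$, Lemma \ref{lem:descent} i) gives $\varphi \in Q$.

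In case c), apply the first assertion to the pair $(x_1,\gamma x_2)$. The scalar is determined by $x_1$, so it is again $\varphi$. Hence
$$\varphi\gamma x_2 \equiv' \sigma(\gamma x_2) \equiv' \gamma\,\sigma(x_2) \equiv' \gamma\varphi x_2.$$
So $\varphi$ commutes with $\gamma$, and likewise with $\delta$. Lemma \ref{lem:descent} ii) gives $\varphi \in Q$.
\end{proof}

\begin{lemma} \label{lem:transfer}
Let $x=(x_e)_{e \in E}$ be a non-empty finite tuple of generic points of $G$, algebraic over $K(y)$. Suppose that $\sigma(x_e) \equiv' \varphi x_e$ for all $e$, where $0 \neq \varphi \in Q'$. Assume that $\varphi \in Q$ or that $H=\Ga$.
\begin{enumerate}
\item[i)] There are a non-zero $\alpha \in \End(G)$ and $c \in G(\KK)^E$, such that $(w,c)$ stabilizes the locus of $(y,\alpha x)$.
\item[ii)] If $\sum_e n_ex_e \sim y_l$ for some integers $n_e$, and $w_l$ is generic, then $\sum_e n_ec_e \sim w_l$, and $G$ is isogenous to $H$.
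\end{enumerate}
\end{lemma}
\begin{proof}
i) For non-zero $\alpha \in \End(G)$ let $Z_\alpha$ be the locus of $(y,\alpha x)$. It is enough to find $\alpha$ such that the projection of $\Stab(Z_\alpha)$ to the coordinates of $y$ contains $W$.

Suppose first that $\varphi \in Q$, and write $\varphi=\beta^{-1}\alpha$ with $\alpha,\beta \in \End(G)$. Then $\beta\sigma(x)=\alpha x+c'$ for some $c' \in G(K')^E$, that is
$$\sigma(y,\beta x)=(y,\alpha x)+(w,c').$$
Taking loci over $K'$ gives $Z_\beta=Z_\alpha+(w,c')$. Thus the set $\{g: \, Z_\alpha+g=Z_\beta\}$ is non-empty, and it is a coset of $\Stab(Z_\alpha)$ defined over $K$. Its projection is closed, defined over $K$, and contains $w$. So the projection contains $W$, and in particular $0$. It is therefore equal to the projection of $\Stab(Z_\alpha)$.

Suppose next that $H=\Ga$ and $\varphi \notin Q$. Then $G=\Ga$, so $Q'$ has characteristic $p$. We have $\sigma^p(y)=y+pw=y$. As $x$ is algebraic over $K(y)$, some power $\sigma^n$ with $n \ge 1$ fixes $x$, and so $\varphi^n=1$. Write $n=p^sm$ with $m$ prime to $p$. Then $(\varphi^m-1)^{p^s}=0$, whence $\varphi^m=1$. Now $\sigma^m(y)=y+mw$, where $mw$ is again a generic point of $W$ over $K(y)$, and $K(mw)=K(w)$. The first case, applied to $\sigma^m$, finishes the proof.

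ii) Let $C \subset H \times G$ be the locus of $(y_l, \, \alpha\sum_e n_ex_e)$. This is a curve, and both of its projections have finite fibers. Its stabilizer contains $(w_l,\sum_e n_ec_e)$, which is not a $K$-point. So the stabilizer is infinite, and it is a translate of $C$. Both assertions follow.
\end{proof}

%%%%
\subsection{Proof of Theorem \ref{thm:main}} \label{subsection:proof-main}

\emph{Step 1.} We define $M_p$. For a division ring $R$ let $e_1,e_2,e_3$ be the standard basis of the left vector space $R^3$. We identify a non-zero vector with the point of the projective plane that it spans. Let $P(R)$ consist of the points
$$e_2, \quad e_1-e_3, \quad e_1+e_2-e_3, \qquad s_i=e_1-ie_2, \quad t_i=e_3-ie_2 \quad (0 \le i \le p).$$
Configurations of this kind are the usual means of detecting the characteristic; see \cite{Gor88}. The set $P(R)$ contains all $e_i$ and all $e_i-e_j$. It has $2p+3$ points if $R$ has characteristic $p$, and $2p+5$ points if $R=\mathbb{Q}$.

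Choose $\zeta \in \overline{\mathbb{F}}_p \setminus \mathbb{F}_p$, so that $\zeta F \neq F\zeta$ in $\overline{\mathbb{F}}_p(F)$. Let $P_1$ be $P(\overline{\mathbb{F}}_p(F))$ together with the ten points
\begin{gather*}
e_1-\gamma e_2, \quad e_1-\gamma e_3, \quad e_2-\gamma e_3, \quad e_3-\gamma e_2 \qquad (\gamma=\zeta,F),\\
e_1-\zeta F e_3, \qquad e_1-F\zeta e_3.
\end{gather*}
Let $P_2=P(\mathbb{Q})$. We regard $P_1$ and $P_2$ as simple matroids of rank $3$. They are linear over $Q(\Ga)$ and $Q(\Gm)$, so both are algebraic in characteristic $p$.

Let $N$ be the truncation to rank $3$ of $P_1 \oplus P_2 \oplus U_{2,2}$, and set $M_p=N \oplus U_{1,1}$. Then $M_p$ has rank $4$ and $(2p+13)+(2p+5)+3=4p+21$ elements. It is algebraic in characteristic $p$, because this property is preserved by direct sums and ordinary truncation. The matroid $N$ is simple, it has $P_1$ and $P_2$ as restrictions, and neither element of $U_{2,2}$ lies in a circuit of size $3$.

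Suppose that $D(M_p)$ is algebraic over a field $K$ of any characteristic. By Lemma \ref{lem:potential}, $N$ is represented by a tuple $y$ of points of some group $H$, whose locus is invariant under the diagonal.

\emph{Step 2.} We introduce coordinates on $P \in \{P_1,P_2\}$; this step and the next follow \cite{EH91}. The six points $e_i$ and $e_i-e_j$ form a copy of $M(K_4)$. Proposition \ref{prp:configuration} gives a group $G$ and independent generic points $x_1,x_2,x_3$ with $y_{e_i} \sim x_i$ and $y_{e_i-e_j} \sim x_i-x_j$. We say that $q \in P$ \emph{has coordinates} $v \in Q(G)^3 \setminus \{0\}$ if $y_q \sim v_1x_1+v_2x_2+v_3x_3$. By Proposition \ref{prp:linear}, points that have coordinates are independent in $P$ if and only if their coordinate vectors are linearly independent.

We have the following \emph{intersection rule}. Suppose that $q$ lies on two distinct lines of $P$, each spanned by two points that have coordinates. The corresponding planes in $Q(G)^3$ are distinct, so they meet in the span of one vector $v$. Then $q$ has coordinates $v$. Indeed, $y_q$ and $\sum_i v_ix_i$ are both defined over the intersection of two distinct algebraically closed fields of transcendence degree $2$, and this intersection has transcendence degree at most $1$.

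The point $n=e_1+e_2-e_3$ lies on the line through $s_0,t_1$ and on the line through $e_2, \, e_1-e_3$. So it has coordinates $(1,1,-1)$. The point $t_{i+1}$ lies on the line through $s_i,n$ and on the line through $e_2,e_3$. The point $s_{i+1}$ lies on the line through $t_{i+1}, \, e_1-e_3$ and on the line through $e_1,e_2$. By induction, $s_i$ has coordinates $(1,-i,0)$ and $t_i$ has coordinates $(0,-i,1)$ for $0 \le i \le p$. Hence $p=0$ in $Q(G)$ if and only if $s_p=s_0$ in $P$.

Write $G_1,G_2$ for the groups obtained from $P_1,P_2$. We have $s_p=s_0$ in $P_1$ but not in $P_2$. By section \ref{subsection:Endomorphisms}, $K$ has characteristic $p$, and
\begin{align}
G_1=\Ga, \qquad G_2 \neq \Ga. \label{eq:groups}
\end{align}

\emph{Step 3.} We find two non-commuting scalars for $P=P_1$. Let $\gamma \in \{\zeta,F\}$ and $q=e_1-\gamma e_2$. The pairwise differences of $0,\gamma e_2,\gamma e_3,e_1$ form a copy of $M(K_4)$ in $P_1$. So do the pairwise differences of $0,e_1,e_3,\gamma e_2$. Lemma \ref{lem:extension}, applied to $x_2,x_3$ and then to $x_1,x_3$, gives points $z_1,z_2 \in G_1(\KK)$ with
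$$z_1 \sim x_1, \qquad z_2 \sim x_2, \qquad z_1-x_2 \sim y_q \sim x_1-z_2.$$
By Lemma \ref{lem:coset} for the pairs $(z_1,x_2)$ and $(x_1,z_2)$, we have $z_2 \equiv \gamma' x_2$ for some non-zero $\gamma' \in Q(G_1)$. So $e_1-\gamma e_2$ has coordinates $(1,-\gamma',0)$.

Over any division ring, the points $e_1-\lambda e_2$, $e_2-\mu e_3$ and $e_1-\lambda\mu e_3$ are collinear. We use this with the intersection rule. The choice $(\lambda,\mu)=(\gamma,1)$ shows that $e_1-\gamma e_3$ has coordinates $(1,0,-\gamma')$. The choice $(1,\gamma)$ then shows that $e_2-\gamma e_3$ has coordinates $(0,1,-\gamma')$. Finally, the choices $(\zeta,F)$ and $(F,\zeta)$ show that $e_1-\zeta Fe_3$ and $e_1-F\zeta e_3$ have coordinates $(1,0,-\zeta'F')$ and $(1,0,-F'\zeta')$. These two points are distinct, so $\zeta'F' \neq F'\zeta'$.

\emph{Step 4.} We enlarge $K$ no further, and apply Notation \ref{not:shift} to $y$. As $W$ contains the diagonal, every coordinate of $w$ is generic. For each of $G=G_1,G_2$, Lemma \ref{lem:scalar} gives a scalar $\varphi$ with $\sigma(x_1) \equiv' \varphi x_1$. This scalar lies in $Q(G)$: for $G_2$ by case a), and for $G_1$ by case c) and Step 3. Lemma \ref{lem:transfer}, applied to the single point $x_1 \sim y_{e_1}$, shows that $G$ is isogenous to $H$. By \eqref{eq:groups} we get both $H=\Ga$ and $H \neq \Ga$, a contradiction. \qed

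%%%%
\subsection{Proof of Proposition \ref{prp:higher}}

If $M$ has rank at most $k+2$, then $D_k(M)$ has rank at most $2$ by \eqref{eq:Dilworth}, so it is linear over every infinite field. Now take $M=M_p \oplus U_{k-1,k-1}$, which has rank $k+3$ and is algebraic in characteristic $p$. The flats of rank $k+1$ that contain the $k-1$ new coloops correspond to the lines of $M_p$. By \eqref{eq:Dilworth}, the restriction of $D_k(M)$ to these flats is $D(M_p)$. So $D_k(M)$ is not algebraic over any field, by Theorem \ref{thm:main}. \qed

%%%%
\subsection{Proof of Proposition \ref{prp:division}}

Represent $M$ in a finite-dimensional left vector space $V$ over $Q$, and let $V_L$ be the plane spanned by a line $L$ of $M$. Call a linear form $h: V \to Q$ \emph{admissible} if it vanishes on no $V_L$. Such forms exist because $Q$ is infinite. For admissible $h$, let $D_h$ be the matroid of the one-dimensional spaces $V_L \cap \ker h$. For a non-empty set $\mathcal{G}$ of lines, these spaces lie in a hyperplane of $\sum_{L \in \mathcal{G}} V_L$. Hence every independent set of $D_h$ satisfies \eqref{eq:Dilworth} with $k=1$.

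Choose $h$ so that $D_h$ has as many independent sets as possible. It remains to show that a circuit $L_1,\dots,L_m$ of $D_h$ is dependent in $D(M)$. Choose generators $v_i$ of $V_{L_i} \cap \ker h$ with $v_1+\dots+v_m=0$, and vectors $u_i \in V_{L_i}$ with $h(u_i)=1$. The span $T$ of the $v_i$ has dimension $m-1$. If all $u_i$ are congruent modulo $T$, then $\sum_i V_{L_i}=T+Qu_1$ has dimension $m$. So \eqref{eq:Dilworth} fails, as required.

Suppose instead that $u_1-u_2 \notin T$, say. Since $h$ vanishes on $T$ and $h(u_1)=h(u_2)=1$, the vectors $u_1,u_2$ are independent modulo $T$. So there is a linear form $g$ with
$$g(v_1)=1, \qquad g(v_2)=-1, \qquad g(v_i)=0 \ \ (i>2), \qquad g(u_1)=g(u_2)=0.$$
For $\varepsilon \in Q$ set $h_\varepsilon(v)=h(v)+g(v)\varepsilon$, and take $\varepsilon \neq 0$ of small absolute value. Then $h_\varepsilon$ is admissible. If $u,v$ is a basis of some $V_L$ with $h(u)=1$ and $h(v)=0$, then $V_L \cap \ker h_\varepsilon$ is spanned by $v-h_\varepsilon(v)h_\varepsilon(u)^{-1}u$, which tends to $v$ as $\varepsilon \to 0$. Linear independence is an open condition, by Gaussian elimination. So every independent set of $D_h$ stays independent in $D_{h_\varepsilon}$. On the other hand, $L_1,\dots,L_m$ are now represented by
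$$v_1-\varepsilon u_1, \quad v_2+\varepsilon u_2, \quad v_3, \ \dots, \ v_m,$$
and these vectors are independent. This contradicts the choice of $h$. \qed

%%%%
\subsection{Proof of Theorem \ref{thm:characterization}} \label{subsection:proof-characterization}

By Proposition \ref{prp:division} and section \ref{subsection:Endomorphisms}, the matroids that are group-linear in characteristic $p$ are closed under Dilworth truncation. They are clearly closed under the addition of coloops. This gives i) $\Rightarrow$ ii), and ii) $\Rightarrow$ iii) is trivial. Every member of a class as in the last assertion satisfies ii). So only iii) $\Rightarrow$ i) remains.

Loops and parallel elements affect neither condition, and matroids of rank at most $2$ are linear over $\mathbb{Q}$. We thus assume that $M$ is simple and $r \ge 3$. Then all $\Delta^j(M)$ are simple of rank at least $3$.

Call a representation of a matroid by a tuple $y$ of points of $H$ \emph{$j$-symmetric} if the stabilizer of its locus projects onto $H^I$, for every independent set $I$ with $\#I \le j$. Since $H^I$ is connected, the identity component of the stabilizer then projects onto $H^I$ as well.

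\emph{Step 1.} Let $A$ be a simple matroid of positive rank on $E$, and suppose that $y$ represents $\Delta(A)$. Call the three new coloops $a,b,o$. Lemma \ref{lem:potential}, for $N=A \oplus \{a,b\}$, gives a group $G$ and points $x_e$ with
$$x_e \sim y_{oe} \quad \text{and} \quad x_e-x_f \sim y_{ef} \qquad \text{for all distinct } e,f \in E \cup \{a,b\}.$$
The tuple $x=(x_e)_{e \in E}$ represents $A$. Its locus is the closure of a projection of the locus in Lemma \ref{lem:potential}, so it is invariant under the diagonal of $G^E$. Hence $x$ is $1$-symmetric.

\emph{Step 2.} Suppose moreover that $y$ is a $j$-symmetric tuple of points of $H$, with $j \ge 1$, and that
\begin{align}
j \ge 2 \qquad \text{or} \qquad H=\Ga \qquad \text{or} \qquad G \neq \Ga. \label{eq:cases}
\end{align}
We show that $A$ has a $(j+1)$-symmetric representation.

Apply Notation \ref{not:shift} to $y$. The coordinates of $w$ on any independent set of $\Delta(A)$ of size at most $j$ are independent generic points. Apply Lemma \ref{lem:scalar} to the pairs $(x_a,x_e)$ with $e \in E \cup \{b\}$. The scalar is determined by $x_a$, so there is a single $\varphi$ with $\sigma(x_e) \equiv' \varphi x_e$ for all $e$. If $G \neq \Ga$, then $\varphi \in Q$ by case a). If $j \ge 2$, then $w_{oa},w_{ob}$ are independent, and $\varphi \in Q$ by case b). So Lemma \ref{lem:transfer} applies under each alternative in \eqref{eq:cases}. Let $\alpha$ and $c$ be as in that lemma.

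The tuple $\alpha x$ represents $A$. Let $X$ be its locus. Then $\Stab(X)$ contains $c$, and it contains the diagonal because $\alpha$ is surjective. Let $I=\{f_0,\dots,f_i\}$ be independent in $A$, with $i \le j$. The lines $f_0f_1,\dots,f_0f_i$ are independent in $\Delta(A)$, so $w_{f_0f_1},\dots,w_{f_0f_i}$ are independent generic points. By Lemma \ref{lem:transfer} ii), so are $c_{f_1}-c_{f_0},\dots,c_{f_i}-c_{f_0}$. The projection of $\Stab(X)$ to $G^I$ is a closed subgroup defined over $K$. It contains the diagonal, and we have just seen that it maps onto the quotient of $G^I$ by the diagonal. Hence it is $G^I$, and $\alpha x$ is $(j+1)$-symmetric.

\emph{Step 3.} Assume iii). By Step 1, $\Delta^{r}(M)$ has a $1$-symmetric representation. Apply Steps 1 and 2 to it, with $A=\Delta^{r-1}(M)$. If $G \neq \Ga$, we obtain a $2$-symmetric representation of $\Delta^{r-1}(M)$. If $G=\Ga$, Step 1 gives a $1$-symmetric representation of $\Delta^{r-1}(M)$ by points of $\Ga$. In both cases \eqref{eq:cases} holds at the next stage, so $\Delta^{r-2}(M)$ has a $2$-symmetric representation. From here on \eqref{eq:cases} always holds. By induction, $\Delta^{r-j}(M)$ has a $j$-symmetric representation for $2 \le j \le r$.

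Thus $M$ has an $r$-symmetric representation by points of some group $G$. Its locus $X$ has dimension $r$, and $\Stab(X)$ projects onto $G^I$ for a basis $I$ of $M$. So $X$ is a coset of $\Stab(X)$. By Proposition \ref{prp:linear}, $M$ is linear over $Q(G)$. \qed

%%%%%%
\section{Examples} \label{section:Examples}

\begin{example} \label{ex:two}
Let $p=2$ and $\zeta^2+\zeta+1=0$, so that $F\zeta=\zeta^2F$. The matroid $P_1$ consists of the seven points of the Fano plane and the ten columns of
$$\begin{bmatrix}
1 & 1 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1\\
\zeta & 0 & 1 & \zeta & F & 0 & 1 & F & 0 & 0\\
0 & \zeta & \zeta & 1 & 0 & F & F & 1 & \zeta F & \zeta^2F
\end{bmatrix},$$
with scalars acting on the left. It is represented by additive polynomials in three variables; the last column gives $u_1+\zeta^2u_3^2$. The matroid $P_2$ consists of the columns of the rational matrix
$$\left[\begin{array}{rrrrrrrrr}
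0 & 1 & 1 & 1 & 1 & 1 & 0 & 0 & 0\\
1 & 0 & 1 & 0 & -1 & -2 & 0 & -1 & -2\\
0 & -1 & -1 & 0 & 0 & 0 & 1 & 1 & 1
\end{array}\right].$$
It is represented by Laurent monomials; the last column gives $v_3/v_2^2$. Place $P_1$, $P_2$ and two further points freely in one plane, and add a point outside that plane. The result is the $29$-element matroid $M_2$.
\end{example}

\begin{example} \label{ex:scaling}
The scalar of Lemma \ref{lem:scalar} need not lie in $Q$. Let $N$ be the projective plane over $\mathbb{F}_p$, represented by linear forms $y_e$ in three variables. Regard $y$ as a tuple of points of $H=\Gm$. The stabilizer of its locus is the diagonal, so $w=(t,\dots,t)$ with $t$ transcendental, and $\sigma(y_e)=ty_e$. Now regard the same forms as points of $G=\Ga$. Then $\varphi=t \notin K(F)$, and indeed $G$ is not isogenous to $H$.

This is why $P_1$ contains the non-commuting pair $\zeta,F$: it destroys the scaling symmetry. The same phenomenon accounts for the extra truncation in Step 3 of the proof of Theorem \ref{thm:characterization}.
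\end{example}

\begin{example} \label{ex:Ingleton}
Let $M$ be the direct sum of the Fano and non-Fano matroids. It is algebraic in characteristic $2$, but it is linear over no division ring. By Theorem \ref{thm:characterization}, $\Delta^7(M)$ is not algebraic in characteristic $2$.

In fact $\Delta^3(M)$ already fails to be. Otherwise Step 3 of section \ref{subsection:proof-characterization} would give a $2$-symmetric representation of $M$ by points of a group $H$. Each summand consists of the points $e_i$, $e_i-e_j$ and $e_1+e_2-e_3$, over $\mathbb{F}_2$ and $\mathbb{Q}$ respectively. By the intersection rule, the summands are linear over $Q(G_1)$ and $Q(G_2)$, where $G_1,G_2$ come from their group configurations. So $G_1=\Ga$ and $G_2 \neq \Ga$. But Lemma \ref{lem:scalar} b) and Lemma \ref{lem:transfer} make both groups isogenous to $H$, which is impossible.
\end{example}

\end{document}
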